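# THICK-THIN DECOMPOSITION FOR QUADRATIC DIFFERENTIALS VIA A SHORT LEVEL SET

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Riemann surface $S$ with a quadratic differential $q$ carries two natural conformal metrics: the singular Euclidean metric of $q$ and the hyperbolic metric $\sigma$. Cutting $S$ along its short $\sigma$–geodesics divides it into thick pieces. These can have very different scales in the $q$–metric. Rafi showed that, for lengths of curves within a single piece, the scale is essentially the only difference between the two metrics.

**Theorem 1** (Rafi [Raf07]). *To each thick piece $Y$ of $S$ one can assign a number $\lambda(Y)>0$ so that, for all essential curves $\alpha$ in $Y$, the ratio of the $q$–length of $\alpha$ to its $\sigma$–length lies between $\lambda(Y)/C$ and $C\lambda(Y)$. Here $C$ depends only on the topology of $S$.*

The original proof starts from a collar lemma for quadratic differentials [Raf05, Theorem 1.3], which in turn rests on Minsky's theory of primitive annuli [Min92]. It then bounds the flat diameters of the regions cut out by a short marking, using $CAT(0)$ fillings, and compares both lengths with intersection numbers. The theorem is an input to the compactification theorem of Eskin, Kontsevich and Zorich [EKZ14], and Sapir has proved an analogue for geodesic currents [Sap22].

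We give a direct proof that needs none of these tools and never examines a flat geodesic. Let $f$ be the ratio of the two length elements, and let $\lambda(Y)$ be the maximum of $f$ on the part of $Y$ outside the collars and cusps. With this choice, the upper bound on $q$–length is immediate. The lower bound comes from the equation $\Delta\log f=-1$. It forces $f$ to have a short level set at a height comparable to $\lambda(Y)$, and a short level set cannot cut across a thick piece. Besides calculus and the maximum modulus principle, the proof of Theorem 1 uses only the hyperbolic collar theorem. The constants are explicit.

Section 2 fixes conventions. In Section 3 we find the short level set and use it to bound the $q$–lengths of paths from below. In Section 4 we prove the theorem, and check with Bers' theorem that $\lambda(Y)$ may be replaced by Rafi's *size* of $Y$, as in [Raf07, Theorem 6]. The last section shows by an example why the curves are taken to be simple. The diameter and area bounds of [Raf07, Theorem 4] are neither used nor reproved.

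1.1. **Sources of the method.** The computation in Lemma 3 is a classical one from the theory of symmetrization; see [Tal76], or the lemma of Ding in [CL91]. The use of bounded projections in Section 4 is familiar from relative hyperbolicity [Far98]. McMullen's compactness theorem for rescaled quadratic differentials [McM89, Appendix] is a non-quantitative relative of Proposition 4. We use no result from these papers.

## 2. The two metrics

Let $S$ be a compact Riemann surface with finitely many points removed, and assume $\chi(S)<0$. Let $q=\phi(z)\,dz^2$ be a nonzero holomorphic quadratic differential on $S$ with at most simple poles at the punctures. Let $\sigma=\rho(z)|dz|$ be the complete conformal metric of curvature $-1$. Its area is
$$A=2\pi|\chi(S)|.$$
Distances, areas, gradients and Laplacians refer to $\sigma$.

2.1. **Lengths.** Paths are piecewise smooth. The length of a path $\omega$ with respect to $|\phi|^{1/2}|dz|$ is $l_q(\omega)$, and its hyperbolic length is $l_\sigma(\omega)$. For a closed curve $\alpha$, we write $l_q([\alpha])$ and $l_\sigma([\alpha])$ for the infima of these lengths over its free homotopy class in $S$. They are the lengths of the geodesic representatives, provided that $q$–geodesics may pass through punctures, as in [Raf07].

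2.2. **Thick pieces.** Fix once and for all a constant $0<\epsilon_0\le 2\operatorname{arcsinh}1$. The upper bound is the Margulis constant for hyperbolic surfaces and is less than $2$. Let $\Gamma$ consist of the simple closed $\sigma$–geodesics shorter than $\epsilon_0$. A *thick piece* is a component $Y$ of $S\setminus\Gamma$. An *essential curve* in $Y$ is a simple closed curve that is not homotopic to a point, a puncture or a boundary component of $Y$.

The *collar* of a simple closed geodesic $\gamma$ is its open $w(\gamma)$–neighborhood, where
$$\sinh w(\gamma)\,\sinh\big(l_\sigma(\gamma)/2\big)=1.$$
In particular, $\sinh w(\gamma)\ge1$ for $\gamma\in\Gamma$. The *cusp* at a puncture is the open neighborhood bounded by the horocycle of length $2$.

**Theorem 2** (Collar theorem; see [Bus92, Sections 4.1 and 4.4]). *The collars of pairwise disjoint simple closed geodesics, together with the cusps, are pairwise disjoint embedded annuli. The geodesics in $\Gamma$ are pairwise disjoint. Outside their collars and the cusps, the injectivity radius of $S$ is at least $\epsilon_0/2$.*

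Fix a thick piece $Y$, and let $K$ be what remains of $Y$ after removing the cusps and the collars of $\Gamma$. The set $K$ is compact, and it is connected because $Y$ retracts onto it. The $\sigma$–geodesic $\alpha$ representing an essential curve in $Y$ lies in $K$, by Theorem 2 applied to $\Gamma\cup\{\alpha\}$.

2.3. **The ratio of the metrics.** Set
$$f=|\phi|^{1/2}/\rho,\qquad u=\log f.$$
Then $f$ is a continuous function on $S$, and $l_q(\omega)=\int_\omega f\,dl_\sigma$. Away from the zeros of $q$, the function $\log|\phi|$ is harmonic, while the curvature equation for $\sigma$ reads $\Delta\log\rho=1$. Hence
$$\Delta u=-1\quad\text{wherever } f>0. \tag{1}$$
Near a puncture $z=0$, we have $|\phi|=O(1/|z|)$, and $\rho$ is comparable to $1/(|z|\log(1/|z|))$. So $f$ tends to $0$ at every puncture.

## 3. Scale of a thick piece

Define the *scale* of $Y$ to be
$$\lambda=\lambda(Y)=\max_K f.$$
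It is positive because the zeros of $q$ are isolated. Since $f$ may vanish in $K$, there is no matching pointwise lower bound for $f$. We prove a lower bound along paths instead.

3.1. **A short level set.**

**Lemma 3.** *For every $r>0$, each interval of length $A^2/r^2$ contains a regular value $t$ of $u$ such that the level set $\{u=t\}$ has total $\sigma$–length at most $r$.*

*Proof.* By Sard's theorem, almost every $t$ is a regular value. For such $t$, the set $\{u\ge t\}$ is a smooth, possibly empty, subsurface containing no zero of $q$. It is compact because $f$ tends to $0$ at the punctures. By (1) and the divergence theorem,
$$\int_{u=t}|\nabla u|\,dl_\sigma=\operatorname{area}\{u\ge t\}\le A.$$
Let $L(t)$ be the $\sigma$–length of $\{u=t\}$. The Cauchy–Schwarz inequality gives
$$L(t)^2\le A\int_{u=t}\frac{dl_\sigma}{|\nabla u|}.$$
Integrating in $t$ and applying the coarea formula, we obtain
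$$\int_{\mathbb R}L(t)^2\,dt\le A\cdot\operatorname{area}(S)=A^2.$$
So $L(t)>r$ cannot hold almost everywhere on an interval of length $A^2/r^2$. □

3.2. **The cost of leaving a disk.** From now on, let
$$r=\frac{\epsilon_0}{6},\qquad \delta=\frac r2\,e^{-A^2/r^2}\lambda.$$
By Theorem 2, the open hyperbolic disk $B(x,3r)$ is embedded in $S$ for each $x\in K$.

**Proposition 4.** *A path in $S$ that starts at a point $x\in K$ and leaves $B(x,3r)$ has $q$–length at least $\delta$.*

*Proof.* By Lemma 3, we can choose $t$ with
$$\frac{\delta}{r}\le e^t\le\frac{\lambda}{2}$$
so that $\Lambda=\{f=e^t\}$ is a compact $1$–manifold of $\sigma$–length at most $r$. For $x\in K$ and $r<s<3r$, call the circle of radius $s$ about $x$ *clear* if it misses $\Lambda$. Distance from $x$ is a $1$–Lipschitz function, so it maps $\Lambda$ to a set of measure at most $r$. Thus the radii of the clear circles about $x$ form a set of measure at least $r$.

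On each clear circle, $f-e^t$ has a constant sign. We claim that this sign is always positive.

First, all clear circles about $x$ have the same sign. Indeed, radial projection of the annulus $\{r<d(x,\cdot)<3r\}$ to its inner boundary does not increase lengths, and that boundary has length $2\pi\sinh r>r$. So some radial segment crosses the annulus without meeting $\Lambda$, and this segment meets every clear circle about $x$.

Next, a clear circle stays clear, with the same sign, when its center is moved slightly. The sign is therefore a locally constant function of $x\in K$. Since $K$ is connected, it is constant.

Finally, take $p\in K$ with $f(p)=\lambda$, and uniformize $S$ by the unit disk with $0$ lying over $p$. In this coordinate,
$$f(z)=\tfrac12(1-|z|^2)\,|\phi(z)|^{1/2}.$$
A clear circle about $p$ has radius $s<1$, so it lifts to the circle $|z|=\tanh(s/2)<1/2$. By the maximum modulus principle, this circle contains a point where $|\phi|\ge|\phi(0)|$. At that point $f\ge\frac34\lambda>e^t$. This proves the claim.

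A path from $x$ that leaves $B(x,3r)$ meets every clear circle about $x$. Hence distance from $x$ maps the part of the path where $f>e^t$ onto a set of measure at least $r$. That part has $\sigma$–length at least $r$, and so has $q$–length at least $re^t\ge\delta$. □

## 4. Proof of the main theorem

Let $\alpha$ be an essential curve in $Y$, taken to be a $\sigma$–geodesic, and let $\ell$ be its $\sigma$–length. Identify the universal cover of $S$ with the upper half-plane $\mathbb H$ so that the imaginary axis covers $\alpha$, with deck transformation $z\mapsto e^\ell z$. We measure progress along $\alpha$ by the function
$$h(z)=\log|z|.$$
It is $1$–Lipschitz for the hyperbolic metric, since $|dh|\le|dz|/|z|\le|dz|/\operatorname{Im}z$.

Proposition 4 controls paths that meet $K$. The next lemma, which does not involve $q$, says that the remaining paths make little progress.

**Lemma 5.** *If the projection to $S$ of a path in $\mathbb H$ misses $K$, then any two values of $h$ on the path differ by less than $3$.*

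*Proof.* Let $\tilde Y$ be the component of the preimage of $Y$ that contains the imaginary axis. Its complement is a disjoint union of half-planes, each bounded by a lift of some $\gamma\in\Gamma$. Consider the open $w(\gamma)$–neighborhoods of these half-planes, together with the horoballs in $\tilde Y$ that cover cusps. By Theorem 2, these open sets are pairwise disjoint and miss the imaginary axis. Every point outside them projects into $K$. So the path lies in one of them, say $D$.

Since $D$ misses the imaginary axis, it is the intersection of $\mathbb H$ with a bounded Euclidean disk. Let $\zeta$ be the center of this disk and $R$ its radius. Then $\operatorname{Im}\zeta=R$ for a horoball, and $\operatorname{Im}\zeta=R\tanh w(\gamma)\ge R/\sqrt2$ otherwise. Also $|\operatorname{Re}\zeta|\ge R$, because the point $i\operatorname{Im}\zeta$ is not in $D$. Hence $|\zeta|\ge R\sqrt{3/2}$, and two values of $h$ on $D$ differ by at most
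$$\log\frac{|\zeta|+R}{|\zeta|-R}\le\log\frac{\sqrt3+\sqrt2}{\sqrt3-\sqrt2}<3.\qquad\square$$

The following is Theorem 1 with explicit constants.

**Theorem 6.** *All essential curves $\alpha$ in $Y$ satisfy*
$$c\,\lambda\,l_\sigma([\alpha])\le l_q([\alpha])\le\lambda\,l_\sigma([\alpha]),\qquad\text{where}\quad c=\frac{\epsilon_0}{36}\,e^{-36A^2/\epsilon_0^2}.$$

*Proof.* The $\sigma$–geodesic $\alpha$ lies in $K$, where $f\le\lambda$. This gives the upper bound.

For the lower bound, observe that $h$ changes by less than $3$ between the endpoints of any path in $\mathbb H$ of $q$–length less than $\delta$. If the projection of the path misses $K$, this is Lemma 5. Otherwise the path contains a point lying over $K$. By Proposition 4 it stays within distance $3r$ of that point, so $h$ changes by at most $6r=\epsilon_0<3$.

Now let $\beta$ be any closed curve freely homotopic to $\alpha$. Traversed $n$ times, $\beta$ lifts to a path from some $z\in\mathbb H$ to $e^{n\ell}z$, along which $h$ increases by $n\ell$. Cut this path into $\lfloor n\,l_q(\beta)/\delta\rfloor+1$ pieces of $q$–length less than $\delta$. Then
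$$n\ell\le3\left(\frac{n\,l_q(\beta)}{\delta}+1\right).$$
Dividing by $n$ and letting $n\to\infty$, we get $l_q(\beta)\ge\delta\ell/3=c\lambda\ell$. □

4.1. **Comparison with the size.** Assume that $Y$ contains an essential curve, since otherwise Theorem 1 is vacuous. The scale factor used in [Raf07] is $\operatorname{size}(Y)$, the least value of $l_q([\alpha])$ over essential curves $\alpha$ in $Y$.

To compare it with $\lambda$, we use Bers' theorem in the form given by Parlier [Par24, Theorem 1.1]: a finite-area hyperbolic surface $X$, possibly with geodesic boundary, has a pants decomposition whose curves each have length at most $\max\{\operatorname{length}(\partial X),\operatorname{area}(X)\}$.

**Corollary 7.** *All essential curves $\alpha$ in $Y$ satisfy*
$$\frac cA\,\operatorname{size}(Y)\,l_\sigma([\alpha])\le l_q([\alpha])\le\frac1{c\,\epsilon_0}\,\operatorname{size}(Y)\,l_\sigma([\alpha]).$$

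*Proof.* The metric completion of $Y$ has at most $3|\chi(S)|$ boundary components, each shorter than $2$. So its boundary length and its area are at most $A$, and some essential curve in $Y$ has $\sigma$–length at most $A$. On the other hand, every essential curve in $Y$ has $\sigma$–length at least $\epsilon_0$. By Theorem 6,
$$c\,\epsilon_0\,\lambda\le\operatorname{size}(Y)\le A\,\lambda.$$
Substituting these bounds into Theorem 6 gives the result. □

## 5. An example

In Theorem 6, the simplicity of $\alpha$ served only to keep its geodesic inside $K$. The same bounds therefore hold for every closed $\sigma$–geodesic contained in $K$. They do not hold for all closed curves in $Y$.

Suppose that $Y$ has a puncture. Let $b\in\pi_1(Y)$ be a loop around it, and let $a\in\pi_1(Y)$ be a hyperbolic element. The puncture is at finite $q$–distance and is surrounded by circles of arbitrarily small $q$–length. Hence $l_q([ab^n])$ is bounded independently of $n$.

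Now normalize the holonomy so that
$$b=\begin{pmatrix}1&\pm1\\0&1\end{pmatrix},\qquad a=\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}.$$
In a discrete group, a hyperbolic element and a parabolic element have no common fixed point, so $a_{21}\ne0$. Then $|\operatorname{tr}(ab^n)|=|a_{11}+a_{22}\pm n\,a_{21}|$ tends to infinity, and so does $l_\sigma([ab^n])$. Thus the ratio of the two lengths tends to zero for these non-simple curves.
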